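\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{MnSymbol}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\fbar}{\overline{f}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
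\newcommand{\boxprod}{\mathbin{\square}}
\newcommand{\tsn}{\otimes_{\Sigma_n}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The Homotopical Adjoint Lifting Theorem by Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of White and Yau that a suitable Quillen equivalence of monoidal model categories lifts to algebras over entrywise cofibrant colored operads. The original proof filters a cell algebra in each of the two categories and then compares the filtrations. We instead glue the categories along the adjunction, so that the two operads and the map between them become a single operad. The theorem then follows from elementary closure properties of one class of objects. The argument does not need generating cofibrations with cofibrant domains, and it also gives the version for $\Sigma$-cofibrant operads.
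\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To model an algebraic structure up to homotopy, one chooses an operad and a base category, and one would like the result to depend on neither choice. Independence of the operad is known as rectification; see, for example, \cite{bm07}. Independence of the base category was established for monoids and modules by Schwede and Shipley \cite{ss03}, and for non-symmetric operads by Muro \cite{muro}. White and Yau \cite{wy} treat both questions at once, for colored operads that need not be $\Sigma$-cofibrant. An adjunction $L : \M \rightleftarrows \N : R$ with $R$ lax symmetric monoidal, together with a map of $\fC$-colored operads $f : \sO \to R\sP$, determines a square of adjunctions
\[
\xymatrix@C+12pt@R+4pt{
\alg(\sO) \ar@<2.5pt>[r]^-{\Lbar} \ar@<2.5pt>[d] & \alg(\sP) \ar@<2.5pt>[l]^-{R} \ar@<2.5pt>[d] \\
\M^{\fC} \ar@<2.5pt>[r]^-{L} \ar@<2.5pt>[u]^-{\sO \circ -} & \N^{\fC}. \ar@<2.5pt>[l]^-{R} \ar@<2.5pt>[u]^-{\sP \circ -}}
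\]
Their main theorem \cite{wy} (4.2.1) lifts a Quillen equivalence from the bottom row to the top row. We prove it in the following form (Theorem \ref{main.theorem}). The four conditions on coinvariants are theirs and are recalled in Def.~\ref{def:conditions}.

\begin{main}[Lifting Quillen Equivalences]
Suppose:
\begin{enumerate}
\item $L : \M \rightleftarrows \N : R$ is a Quillen equivalence of cofibrantly generated monoidal model categories, with $R$ lax symmetric monoidal. Both categories satisfy $(\filledstar)$ and $(\clubsuit)$, the category $\N$ satisfies $(\medstar)$, and the adjunction satisfies $(\#)$.
\item $\sO$ and $\sP$ are entrywise cofibrant $\fC$-colored operads in $\M$ and $\N$, respectively, and $f : \sO \to R\sP$ is an operad map whose adjoint $\fbar : L\sO \to \sP$ is a weak equivalence in every entry.
\end{enumerate}
Then $\Lbar : \alg(\sO) \rightleftarrows \alg(\sP) : R$ is a Quillen equivalence of semi-model categories.
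\end{main}

Every \emph{nice Quillen equivalence} in the sense of \cite{wy} satisfies (1), so this contains their theorem.

As in \cite{ss03,wy}, the problem is to show that the comparison map $\chi_A : LA \to \Lbar A$ is a weak equivalence when $A$ is a cofibrant algebra. Since $L$ is not monoidal, it does not carry constructions on $A$ to the corresponding constructions on $\Lbar A$. Most of the proof in \cite{wy} is spent building a map between two filtered enveloping operads and checking it stage by stage. Related theorems under other hypotheses, due to Pavlov and Scholbach \cite{ps} (8.10), Mandell \cite{mandell}, and Carmona \cite{carmona} (4.23, 4.25), also rest on comparing enveloping operads. For admissible $\Sigma$-cofibrant operads there is a route through $\infty$-categorical monadicity, as in \cite{haugseng} (4.10). It requires the theorem of \cite{ps} that the forgetful functor preserves sifted homotopy colimits.

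Our proof takes place in the category $\Gl$ of triples $(X,Y,LX \to Y)$. There $(\sO,\sP,\fbar)$ is one operad, and $(A,\Lbar A,\chi_A)$ is a cell algebra over it whenever $A$ is a cell algebra. Call a triple \emph{good} if $X$ and $Y$ are cofibrant and $LX \to Y$ is a weak equivalence. The hypotheses say that good triples have the same closure properties as cofibrant objects. So the usual argument that cell algebras are entrywise cofibrant shows that they are entrywise good, and this is the desired statement about $\chi_A$. No map of filtrations has to be constructed or checked.

The category $\Gl$ is the Artin gluing along $R$. Bacard \cite{bacard} (Section 6) studied its monoidal and model structures in order to factor monoidal Quillen functors. Proving a property of a free construction by performing it in a glued category is the method of logical relations; see \cite{hs} for the monoidal setting. What we add is the application of this method to the lifting theorem, through the class of good objects.

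Section \ref{sec:model} fixes the hypotheses. Section \ref{sec:operads} contains standard material on colored operads, including a proof of the one filtration that we use. The new argument is in Sections \ref{sec:glued} and \ref{sec:key}, and Section \ref{sec:sigma} adapts it to $\Sigma$-cofibrant operads. The only input from the work of White and Yau is the existence of the semi-model structures to which the statements refer.

\section{Model Categories}\label{sec:model}

In this section we fix notation and state the hypotheses of the theorem. General references are \cite{hirschhorn,hovey}.

\subsection{Monoidal Model Categories}

A \emph{monoidal model category} is a closed symmetric monoidal category with a model structure satisfying the pushout product axiom: if $i$ and $j$ are cofibrations, then their pushout product $i \boxprod j$ is a cofibration, which is trivial when $i$ or $j$ is. Nothing is assumed about the unit $\mathbf{1}$.

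For a map $i : X \to Y$ and a subset $S \subseteq \{1,\dots,n\}$, let $W_S$ be the $n$-fold tensor product with $X$ in the positions in $S$ and $Y$ elsewhere. The map $i$ induces $W_{S'} \to W_S$ for $S \subseteq S'$. The $n$-fold pushout product of $i$ is the $\Sigma_n$-equivariant map
\[
i^{\boxprod n} : Q_n = \colim_{S \neq \varnothing} W_S \longrightarrow Y^{\otimes n}.
\]
We identify left and right group actions by inversion, and write $U \tsn V$ for the coinvariants of the diagonal action on $U \otimes V$.

For an ordinal $\lambda$, a \emph{$\lambda$-sequence} is a diagram $(X_\alpha)_{\alpha<\lambda}$ whose value at each limit ordinal is the colimit of the earlier values. We use two textbook facts.

\begin{lemma}\label{lem:textbook}
In a model category, an objectwise weak equivalence between two diagrams of cofibrant objects induces a weak equivalence of colimits in each of the following cases.
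\begin{enumerate}
\item Both diagrams are spans $Y \leftarrow X \to Z$ in which $X \to Y$ is a cofibration \cite{hovey} (5.2.6).
\item Both diagrams are $\lambda$-sequences in which every $X_\alpha \to X_{\alpha+1}$ is a cofibration \cite{hirschhorn} (17.9.1).
\end{enumerate}
\end{lemma}

\subsection{Quillen Equivalences}

An adjunction $L : \M \rightleftarrows \N : R$ of model or semi-model categories is a \emph{Quillen adjunction} if $R$ preserves fibrations and trivial fibrations. It is a \emph{Quillen equivalence} if, in addition, for cofibrant $X$ and fibrant $Y$, a map $LX \to Y$ is a weak equivalence exactly when its adjoint $X \to RY$ is one.

Suppose $R$ is lax symmetric monoidal, with structure maps $R^2 : RX \otimes RY \to R(X \otimes Y)$ and $R^0 : \mathbf{1} \to R\mathbf{1}$. We write
\[
L^2 : L(X \otimes Y) \longrightarrow LX \otimes LY
\]
for the adjoint of $X \otimes Y \to RLX \otimes RLY \to R(LX \otimes LY)$.

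\subsection{Assumptions on Coinvariants}

\begin{definition}[\cite{wy}]\label{def:conditions}
In the following conditions, $n \geq 1$ is arbitrary, and $U$, $U'$, $V$ range over the $\Sigma_n$-objects whose underlying objects are cofibrant. The first three conditions concern one monoidal model category. The last concerns an adjunction as above, with $U$ and $V$ in $\M$.
\begin{itemize}
\item[$(\filledstar)$] The object $U_{\Sigma_n}$ is cofibrant.
\item[$(\medstar)$] Every equivariant weak equivalence $U \to U'$ induces a weak equivalence $U \tsn V \to U' \tsn V$.
\item[$(\clubsuit)$] For every (trivial) cofibration $i$, the map $U \tsn i^{\boxprod n}$ is a (trivial) cofibration.
\item[$(\#)$] The map $L(U \tsn V) \to LU \tsn LV$ induced by $L^2$ is a weak equivalence.
\end{itemize}
\end{definition}

\begin{remark}
A nice Quillen equivalence \cite{wy} (3.5.5) is one that satisfies hypothesis (1) of the theorem and two further requirements. It must be weak monoidal in the sense of \cite{ss03} (3.6), which adds a condition on units to the case $n=1$ of $(\#)$. Also, the generating cofibrations of $\M$ must have cofibrant domains. We use neither the condition on units nor the condition on domains.
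\end{remark}

\section{Colored Operads}\label{sec:operads}

The results of this section are known. We will apply them in a glued category, so we work in an arbitrary cocomplete symmetric monoidal category $\V$ whose tensor product preserves colimits in each variable.

\subsection{Operads and Their Algebras}

Fix a set $\fC$ of colors. Finite sequences of colors, called \emph{profiles}, form a groupoid $\Sigma_{\fC}$ under permutations. The profile consisting of $n$ copies of $c$ is written $c^n$. For $V \in \V^{\fC}$ and $\ua = (a_1,\dots,a_m)$, put $V_{\ua} = V_{a_1} \otimes \dots \otimes V_{a_m}$.

A \emph{$\fC$-colored operad} $\sO$ consists of objects $\sO(\ua;d)$ for $d \in \fC$, contravariant in $\ua \in \Sigma_{\fC}$, with an equivariant, associative, and unital composition. An \emph{$\sO$-algebra} is an object $A \in \V^{\fC}$ with equivariant, associative, and unital action maps $\sO(\ua;d) \otimes A_{\ua} \to A_d$. For $V \in \V^{\fC}$, define
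\[
\sO[V](\ub;d) = \int^{\ua \in \Sigma_{\fC}} \sO(\ua,\ub;d) \otimes V_{\ua}.
\]
The free algebra on $V$ is $\sO \circ V = \sO[V](\varnothing;-)$, which we abbreviate to $TV$ in this section. The functors $V \mapsto V_{\ua}$ preserve reflexive coequalizers and filtered colimits, hence so do $\sO[-]$ and $T$. Consequently these colimits of algebras are computed in $\V^{\fC}$, and the category $\alg(\sO)$ is cocomplete; compare \cite{ps} (3.8).

An object of $\V$ is \emph{placed in color $c$} by taking all the other entries to be initial. Given maps $i : X \to Y$ and $g : X \to A_c$ in $\V$, the algebra obtained from $A$ by \emph{attaching $i$ along $g$} is the pushout $A \amalg_{TX} TY$, with $X$ and $Y$ placed in color $c$.

\subsection{Filtration of a Cell Attachment}

\begin{definition}
The \emph{enveloping operad} $\sO_A$ of an algebra $A$ is the entrywise coequalizer of the pair
\[
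\sO[TA] \rightrightarrows \sO[A]
\]
given by composition in $\sO$ and by the action $TA \to A$. The unit $\eta : A \to TA$ induces a common section. We will use only the entries of $\sO_A$ and their symmetries.
\end{definition}

The functor $A \mapsto \sO_A$ preserves reflexive coequalizers and filtered colimits, since both terms of the pair do. There are natural isomorphisms
\begin{equation}\label{eq:basic}
\sO_A(\varnothing;d) \cong A_d, \qquad \sO_{TV} \cong \sO[V], \qquad \sO_{T\varnothing} \cong \sO.
\end{equation}
The first is the canonical presentation $TTA \rightrightarrows TA \to A$. The second holds because the fork $\sO[TTV] \rightrightarrows \sO[TV] \to \sO[V]$ is split by $\sO[\eta_V]$ and $\sO[T\eta_V]$. The third is the case $V = \varnothing$.

Regarding $\sO(\ua,c^n,\ub;d) \otimes A_{\ua} \otimes A_c^{\otimes n}$ as the term of $\sO[A](\ub;d)$ indexed by $(\ua,c^n)$ gives a map $\sO[A](c^n,\ub;d) \otimes A_c^{\otimes n} \to \sO[A](\ub;d)$. The same rule for $\sO[TA]$, preceded by $\eta : A_c \to (TA)_c$, is compatible with both arrows of the pair by the unit axioms. We obtain \emph{absorption maps}
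\[
\sO_A(c^n,\ub;d) \otimes A_c^{\otimes n} \longrightarrow \sO_A(\ub;d).
\]
They are natural in $A$ and $\ub$ and are $\Sigma_n$-invariant. Absorbing factors in two steps is the same as absorbing them all at once. Each of these properties is inherited from $\sO[A]$.

\begin{lemma}\label{lem:coproduct}
Suppose $Z \in \V$ is placed in color $c$. Mapping $A$ and $Z$ into $A \amalg TZ$ and then absorbing defines an isomorphism
\[
\coprod_{n \geq 0} \sO_A(c^n,\ub;d) \tsn Z^{\otimes n} \longrightarrow \sO_{A \amalg TZ}(\ub;d).
\]
\end{lemma}

\begin{proof}
The map is natural in $A$, and both sides preserve reflexive coequalizers in $A$. By the canonical presentation we may therefore assume $A = TV$. Then \eqref{eq:basic} identifies the map with
\[
\coprod_{n \geq 0} \sO[V](c^n,\ub;d) \tsn Z^{\otimes n} \longrightarrow \sO[V \amalg Z](\ub;d).
\]
This is the binomial isomorphism: expand each $(V \amalg Z)_{\ua}$ and move the factors $Z$ to the end.
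\end{proof}

\begin{proposition}\label{prop:filtration}
Suppose $B$ is obtained from $A$ by attaching $i : X \to Y$ along $g : X \to A_c$. Fix $(\ub;d)$, and put $E_n = \sO_A(c^n,\ub;d)$. Then $\sO_A(\ub;d) \to \sO_B(\ub;d)$ is the composite of a sequence $F_0 \to F_1 \to \cdots$ in which $F_{n-1} \to F_n$ is a pushout of $E_n \tsn i^{\boxprod n}$.
\end{proposition}

\begin{proof}
For $S \subseteq \{1,\dots,n\}$, consider the two maps
\[
i_S : E_n \otimes W_S \to E_n \otimes Y^{\otimes n}, \qquad
g_S : E_n \otimes W_S \to E_{n-|S|} \otimes Y^{\otimes (n-|S|)}.
\]
The first applies $i$ to the factors in $S$. The second applies $g$ to these factors and absorbs them into the corresponding inputs of $E_n$.

The algebra $B$ is the reflexive coequalizer of the two maps $(A \amalg TY) \amalg TX \rightrightarrows A \amalg TY$ that are the identity on $A \amalg TY$ and are given on $X$ by $i$ and by $g$. Apply $\sO_{(-)}(\ub;d)$, and use Lemma \ref{lem:coproduct} twice on the source and once on the target. This exhibits $\sO_B(\ub;d)$ as the coequalizer of
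\begin{equation}\label{eq:presentation}
\coprod_{q,p \geq 0} E_{q+p} \otimes_{\Sigma_q \times \Sigma_p} \bigl(Y^{\otimes q} \otimes X^{\otimes p}\bigr)
\;\rightrightarrows\; \coprod_{m \geq 0} E_m \otimes_{\Sigma_m} Y^{\otimes m}.
\end{equation}
By the properties of absorption, the two arrows are induced by $i_S$ and $g_S$ with $S = \{q+1,\dots,q+p\}$. They agree when $p=0$, and every subset can be permuted to one of this form. So a map $\sO_B(\ub;d) \to K$ amounts to a sequence of $\Sigma_m$-invariant maps $h_m : E_m \otimes Y^{\otimes m} \to K$, $m \geq 0$, satisfying the relations
\[
(\mathrm{R}_m) \qquad h_m \circ i_S = h_{m-|S|} \circ g_S \quad \text{for all non-empty } S \subseteq \{1,\dots,m\}.
\]

Let $F_n$ be the coequalizer of the part of \eqref{eq:presentation} with $q+p \leq n$ and $m \leq n$. Then $F_0 = E_0$ and $\colim F_n = \sO_B(\ub;d)$. A map out of $F_n$ is a list $(h_0,\dots,h_n)$ satisfying $(\mathrm{R}_m)$ for $m \leq n$.

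Take the universal list $(h_0,\dots,h_{n-1})$ with target $F_{n-1}$, and consider the maps
\[
h_{n-|S|} \circ g_S : E_n \otimes W_S \longrightarrow F_{n-1}, \qquad \varnothing \neq S \subseteq \{1,\dots,n\}.
\]
They are compatible with $W_{S'} \to W_S$ for $S \subsetneq S'$. Indeed, once the factors in $S$ have been absorbed, this is the relation $(\mathrm{R}_{n-|S|})$ for the subset $S' \setminus S$ of the remaining positions, and $n-|S| < n$. They are also permuted by $\Sigma_n$, since the $h_m$ are invariant. Hence they define a map $u : E_n \tsn Q_n \to F_{n-1}$.

Now let $F_{n-1} \to K$ be any map. An invariant map $h_n$ satisfies $(\mathrm{R}_n)$ exactly when the square
\[
\xymatrix{
E_n \tsn Q_n \ar[r]^-{u} \ar[d] & F_{n-1} \ar[d] \\
E_n \tsn Y^{\otimes n} \ar[r]^-{h_n} & K}
\]
commutes. Thus $F_n$ has the universal property of the required pushout.
\end{proof}

\begin{remark}
This filtration is due to Elmendorf and Mandell \cite{em} and Harper \cite{harper}. The form above is that of \cite{wy-bous} (5.3.2).
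\end{remark}

\subsection{Semi-Model Structures}

\begin{theorem}[\cite{wy-bous} (6.2.3, 6.3.1)]\label{thm:existence}
Suppose $\sO$ is a $\fC$-colored operad in a cofibrantly generated monoidal model category $\M$. Assume either that $\sO$ is entrywise cofibrant and $\M$ satisfies $(\clubsuit)$, or that $\sO$ is $\Sigma$-cofibrant (Section \ref{sec:sigma}). Then $\alg(\sO)$ is a cofibrantly generated semi-model category with entrywise weak equivalences and fibrations. Its generating cofibrations are the maps $\sO \circ i$, where $i$ is a generating cofibration of $\M$ placed in one color.
\end{theorem}

A \emph{cell algebra} is the last term of a transfinite sequence $(A^\alpha)_{\alpha \leq \lambda}$ in which $A^0$ is initial, $A^{\alpha+1}$ is obtained from $A^\alpha$ by attaching a cofibration of $\M$, and colimits are taken at limit ordinals. By the small object argument, every cofibrant algebra is a retract of a cell algebra. We need nothing else about semi-model categories.

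\section{Main Result}\label{sec:main}

Throughout this section, $L : \M \rightleftarrows \N : R$ is a Quillen adjunction of cofibrantly generated monoidal model categories with $R$ lax symmetric monoidal. We fix $\fC$-colored operads $\sO$ in $\M$ and $\sP$ in $\N$, and an operad map $f : \sO \to R\sP$ with entrywise adjoint $\fbar$.

If $B$ is a $\sP$-algebra, then $RB$ is an $R\sP$-algebra, and hence an $\sO$-algebra by restriction along $f$. This functor $R : \alg(\sP) \to \alg(\sO)$ has a left adjoint $\Lbar$ by the Adjoint Lifting Theorem \cite{borceux} (4.5.6). The \emph{comparison map} $\chi_A : LA \to \Lbar A$ in $\N^{\fC}$ is the entrywise adjoint of the unit $A \to R\Lbar A$.

\subsection{The Glued Category}\label{sec:glued}

\begin{definition}
An object of $\Gl$ is a triple $X = (X^{\M},X^{\N},\xi_X)$ consisting of $X^{\M} \in \M$, $X^{\N} \in \N$, and a \emph{structure map} $\xi_X : LX^{\M} \to X^{\N}$, or equivalently $X^{\M} \to RX^{\N}$. A morphism is a pair of maps commuting with the structure maps. Set
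\[
X \otimes Y = \bigl(X^{\M} \otimes Y^{\M},\ X^{\N} \otimes Y^{\N},\ (\xi_X \otimes \xi_Y) \circ L^2\bigr),
\]
with unit given by $R^0 : \mathbf{1} \to R\mathbf{1}$. Define $\Gamma : \M \to \Gl$ by $\Gamma X = (X,LX,\mathrm{id})$.
\end{definition}

In adjoint form, the structure map of $X \otimes Y$ is
\begin{equation}\label{eq:adjoint.form}
X^{\M} \otimes Y^{\M} \longrightarrow RX^{\N} \otimes RY^{\N} \xrightarrow{\ R^2\ } R(X^{\N} \otimes Y^{\N}).
\end{equation}
The axioms for a lax symmetric monoidal functor therefore show that the componentwise associativity, unit, and symmetry isomorphisms are morphisms of $\Gl$. So $\Gl$ is symmetric monoidal. Since $L$ preserves colimits, $\Gl$ has all colimits, and they are computed componentwise. In particular its tensor product preserves colimits in each variable, and Proposition \ref{prop:filtration} applies with $\V = \Gl$.

\begin{lemma}\label{lem:dictionary}
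The triple $\sG = (\sO,\sP,\fbar)$ is a $\fC$-colored operad in $\Gl$. The formula
\[
\Gbar A = (A,\Lbar A,\chi_A)
\]
defines a colimit-preserving functor $\Gbar : \alg(\sO) \to \alg(\sG)$, and $\Gbar(\sO \circ V) \cong \sG \circ \Gamma V$ naturally in $V \in \M^{\fC}$.
\end{lemma}

\begin{proof}
By \eqref{eq:adjoint.form}, saying that $f$ preserves symmetries, units, and composition is the same as saying that these operations of $\sO$ and $\sP$, taken in pairs, are morphisms of $\Gl$. The operad axioms hold because they hold in each component. In the same way, a $\sG$-algebra is exactly an $\sO$-algebra $A$, a $\sP$-algebra $B$, and a map of $\sO$-algebras $A \to RB$.

By the universal property of the unit $A \to R\Lbar A$, the functor $\Gbar$ is thus left adjoint to the projection $\alg(\sG) \to \alg(\sO)$. Likewise, $\Gamma$ is left adjoint to the projection $\Gl \to \M$. Hence $\Gbar(\sO \circ -)$ and $\sG \circ \Gamma(-)$ are left adjoint to the same functor $\alg(\sG) \to \M^{\fC}$.
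\end{proof}

\begin{definition}
An object $X \in \Gl$ is \emph{good} if $X^{\M}$ and $X^{\N}$ are cofibrant and $\xi_X$ is a weak equivalence. A morphism is \emph{good} if its source and target are good and both of its components are cofibrations.
\end{definition}

Retracts of good objects are good. Since $L$ is left Quillen, $\Gamma$ sends cofibrations between cofibrant objects to good maps.

\begin{lemma}\label{lem:colimits}
The pushout of a good map along any map to a good object is good. A transfinite composite of good maps is good.
\end{lemma}

\begin{proof}
In both cases the components of the resulting map are cofibrations between cofibrant objects. Let $D$ be the span or sequence in question. The structure map of $\colim D$ is the colimit of the objectwise weak equivalence $\xi_D : LD^{\M} \to D^{\N}$. As $L$ preserves cofibrations and colimits, Lemma \ref{lem:textbook} applies.
\end{proof}

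\begin{lemma}\label{lem:powers}
Suppose $(\filledstar)$ and $(\clubsuit)$ hold in $\M$ and $\N$, $(\medstar)$ holds in $\N$, and $(\#)$ holds. If $n \geq 1$, $E$ is a good object with a $\Sigma_n$-action, and $i$ is a good map, then $E \tsn i^{\boxprod n}$ is a good map.
\end{lemma}

\begin{proof}
First let $U$ and $V$ be good objects with $\Sigma_n$-actions. The components of $U \tsn V$ are cofibrant by the pushout product axiom and $(\filledstar)$. Its structure map is the composite
\[
L(U^{\M} \tsn V^{\M}) \to LU^{\M} \tsn LV^{\M} \to U^{\N} \tsn LV^{\M} \to U^{\N} \tsn V^{\N}.
\]
The first map is a weak equivalence by $(\#)$, and the other two by $(\medstar)$ and symmetry. So $U \tsn V$ is good. Taking $n=1$, good objects are closed under $\otimes$.

Next let $j : X \to Y$ and $k : Z \to W$ be good maps. The map $X \otimes k$ is good, and the source of $j \boxprod k$ is its pushout along $X \otimes Z \to Y \otimes Z$. This source is good by Lemma \ref{lem:colimits}, so $j \boxprod k$ is good by the pushout product axiom.

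In particular $i^{\boxprod n}$ is good. By the first paragraph, $E \tsn i^{\boxprod n}$ has good source and target. Its components are cofibrations by $(\clubsuit)$.
\end{proof}

\subsection{Key Step}\label{sec:key}

\begin{proposition}\label{prop:key}
Suppose:
\begin{enumerate}
\item The conditions of Lemma \ref{lem:powers} hold.
\item $\sO$ and $\sP$ are entrywise cofibrant, and $\fbar$ is an entrywise weak equivalence.
\end{enumerate}
Then $\Gbar A$ is entrywise good for every cofibrant $\sO$-algebra $A$. That is, $A$ and $\Lbar A$ are entrywise cofibrant, and $\chi_A$ is an entrywise weak equivalence.
\end{proposition}

\begin{proof}
Since goodness passes to retracts, we may assume that $A$ is the last term of a cell presentation $(A^\alpha)$. Let $\sG^\alpha = \sG_{\Gbar A^\alpha}$ be the enveloping operad of $\Gbar A^\alpha$, formed in $\Gl$. We show by induction that the objects $\sG^\alpha$ and the maps $\sG^\alpha \to \sG^{\alpha+1}$ are entrywise good. This suffices, because $\sG^\alpha(\varnothing;d) \cong (\Gbar A^\alpha)_d$ by \eqref{eq:basic}.

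The algebra $\Gbar A^0$ is initial, so $\sG^0 \cong \sG$. This is entrywise good by (2).

Suppose $\sG^\alpha$ is entrywise good and $A^{\alpha+1}$ is obtained by attaching a cofibration $i : X \to Y$ along $g : X \to A^\alpha_c$. Replacing $i$ by its pushout $A^\alpha_c \to A^\alpha_c \amalg_X Y$, and $g$ by the identity, does not change $A^{\alpha+1}$. Since $A^\alpha_c$ is a component of the good object $\sG^\alpha(\varnothing;c)$, we may thus assume that $X$ is cofibrant. Then $\Gamma i$ is a good map. By Lemma \ref{lem:dictionary}, $\Gbar A^{\alpha+1}$ is obtained from $\Gbar A^\alpha$ by attaching $\Gamma i$. By Proposition \ref{prop:filtration}, the map $\sG^\alpha(\ub;d) \to \sG^{\alpha+1}(\ub;d)$ is a countable composite, starting at a good object, of pushouts of the maps
\begin{equation}\label{eq:layers}
\sG^\alpha(c^n,\ub;d) \tsn (\Gamma i)^{\boxprod n}, \qquad n \geq 1.
\end{equation}
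These maps are good by Lemma \ref{lem:powers}. So the successive pushouts and their composite are good by Lemma \ref{lem:colimits}.

At a limit ordinal $\beta$ we have $\sG^\beta = \colim_{\alpha<\beta} \sG^\alpha$, because $\Gbar$ and $\sG_{(-)}$ preserve filtered colimits. This is entrywise good by Lemma \ref{lem:colimits}.
\end{proof}

\begin{remark}
The corresponding step in \cite{wy} is (4.1.1), which is also an induction on enveloping operads. There the filtration is formed once in $\M$ and once in $\N$, and cofibrancy is supplied by a separate induction \cite{wy-bous} (6.2.4). A map between the filtrations is then built recursively, shown by a diagram chase to respect the attaching maps, and identified with $\chi_A$ in arity zero. None of this is needed in $\Gl$. Cofibrancy is part of goodness, each $F_n$ comes with its structure map, and the attaching maps respect structure maps because they are morphisms of $\Gl$. The device of attaching a map whose domain is the underlying object of the algebra appears in \cite{bm07} (Section 4) under the name \emph{free extension}.
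\end{remark}

\subsection{Main Theorem}

The remaining deduction is the standard one, as in \cite{ss03,wy}.

\begin{theorem}[Lifting Quillen Equivalences]\label{main.theorem}
Suppose:
\begin{enumerate}
\item $L \dashv R$ is a Quillen equivalence satisfying $(\#)$, both $\M$ and $\N$ satisfy $(\filledstar)$ and $(\clubsuit)$, and $\N$ satisfies $(\medstar)$.
\item $\sO$ and $\sP$ are entrywise cofibrant, and $\fbar : L\sO \to \sP$ is an entrywise weak equivalence.
\end{enumerate}
Then $\Lbar : \alg(\sO) \rightleftarrows \alg(\sP) : R$ is a Quillen equivalence for the semi-model structures of Theorem \ref{thm:existence}.
\end{theorem}

\begin{proof}
The functor $R$ on algebras is computed entrywise, so it preserves fibrations and trivial fibrations. Let $A$ be a cofibrant $\sO$-algebra, $B$ a fibrant $\sP$-algebra, and $\varphi : \Lbar A \to B$ a map with adjoint $\psi : A \to RB$. Since $\psi$ is the unit followed by $R\varphi$, its entry $\psi_d$ corresponds under $L \dashv R$ to the composite
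\[
LA_d \xrightarrow{\ (\chi_A)_d\ } (\Lbar A)_d \xrightarrow{\ \varphi_d\ } B_d.
\]
The object $B_d$ is fibrant. By Proposition \ref{prop:key}, $A_d$ is cofibrant and $(\chi_A)_d$ is a weak equivalence. As $L \dashv R$ is a Quillen equivalence, $\psi_d$ is a weak equivalence if and only if the composite is one, and hence if and only if $\varphi_d$ is one.
\end{proof}

\subsection{The $\Sigma$-Cofibrant Case}\label{sec:sigma}

The same induction proves the companion theorem \cite{wy} (4.3.2), again without the conditions on units and domains. For a finite group $H$, the projective model structure on $H$-objects has the underlying weak equivalences and fibrations. An operad is \emph{$\Sigma$-cofibrant} if its $(\ub;d)$-entry is projectively cofibrant for the stabilizer $\Aut(\ub)$, for every $(\ub;d)$.

For projective model structures, restriction to a subgroup, coinvariants by a normal subgroup, and the functor induced by $L$ are left Quillen. Moreover, if $E$ is projectively cofibrant and $j$ is an equivariant map that is an underlying cofibration, then $E \otimes j$ is a projective cofibration \cite{bm06} (2.5.2). We also use Ken Brown's Lemma: left Quillen functors preserve weak equivalences between cofibrant objects \cite{hovey} (1.1.12).

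\begin{theorem}[Lifting for $\Sigma$-Cofibrant Operads]
Suppose:
\begin{enumerate}
\item $L \dashv R$ is a Quillen equivalence, and $L^2$ is a weak equivalence on pairs of cofibrant objects.
\item $\sO$ and $\sP$ are $\Sigma$-cofibrant, and $\fbar$ is an entrywise weak equivalence.
\end{enumerate}
Then $\Lbar : \alg(\sO) \rightleftarrows \alg(\sP) : R$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
In the induction of Proposition \ref{prop:key}, the conditions of Def.~\ref{def:conditions} served only to show that the maps \eqref{eq:layers} are good. We prove this differently, after adding to the inductive hypothesis that both components of $\sG^\alpha$ are $\Sigma$-cofibrant.

Good objects are closed under $\otimes$ by (1) and Ken Brown's Lemma. So the second paragraph of the proof of Lemma \ref{lem:powers} applies, and the map
\[
j = \sG^\alpha(c^n,\ub;d) \otimes (\Gamma i)^{\boxprod n}
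\]
is good. By the added hypothesis, its components are projective cofibrations between projectively cofibrant objects for the group $\Sigma_n \times \Aut(\ub)$. The structure maps of its source and target are therefore weak equivalences between projectively cofibrant objects, and they remain weak equivalences on $\Sigma_n$-coinvariants. Thus $j_{\Sigma_n}$, which is the map \eqref{eq:layers}, is good, and its components are projective $\Aut(\ub)$-cofibrations.

The filtration of Proposition \ref{prop:filtration} is $\Aut(\ub)$-equivariant by construction. Hence both components of $\sG^\alpha(\ub;d) \to \sG^{\alpha+1}(\ub;d)$ are projective cofibrations, and the added hypothesis passes to successor and limit stages. The conclusion of Proposition \ref{prop:key} follows, and we finish as in Theorem \ref{main.theorem}.
\end{proof}

\end{document}
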